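\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vb}{\bar{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of stability for the Riemann problem]{A short proof of $L^2$ stability for the Riemann problem with extremal shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider hyperbolic systems of conservation laws in one space dimension with a strictly convex entropy. Krupa (arXiv:1905.04347) proved that a Riemann solution whose shocks belong to the extremal families is stable in $L^2$, up to shifting the shocks, among bounded entropic solutions with strong traces. Neither the waves nor the perturbation need be small. We give a short, self-contained proof of the full theorem, including the $L^2$ control on the speeds of the shifts. Each shock is moved with a velocity which is an affine function of the distance to the state ahead of it. The dissipation estimates from the theory of $a$-contraction are replaced by Taylor's formula for a concave function of the shock speed. The weight plays no part in the construction of the shifts, and is chosen afterwards to absorb one quadratic term.
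\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the system of $n\geq2$ conservation laws
\begin{equation}\label{system}
\partial_t u+\partial_x f(u)=0\quad\text{in }\R\times(0,T),\qquad u(\cdot,0)=u^0,
\end{equation}
where $0<T\leq\infty$. The states lie in an open convex set $\V\subset\R^n$. The flux $f$, the entropy $\eta$ and the entropy flux $q$ are of class $C^2$ on $\V$, with
\[
\nabla q=\nabla\eta\,\nabla f,\qquad \nabla^2\eta>0.
\]
Differentiating the first relation shows that $\nabla^2\eta\,\nabla f$ is symmetric. Hence $\nabla f$ is diagonalizable, and its eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ are real and continuous on $\V$.

By a bounded \emph{entropic solution} we mean a measurable function $u$ which, like $u^0$, takes its values in a compact subset of $\V$, and which satisfies
\begin{align}
\iint\big[\partial_t\Phi\,u+\partial_x\Phi\,f(u)\big]\,dx\,dt+\int\Phi(x,0)\,u^0\,dx&=0,\label{weak}\\
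\iint\big[\partial_t\phi\,\eta(u)+\partial_x\phi\,q(u)\big]\,dx\,dt+\int\phi(x,0)\,\eta(u^0)\,dx&\geq0\label{entropy}
\end{align}
for all Lipschitz test functions $\Phi$ (row vectors) and $\phi\geq0$ with compact support in $\R\times[0,T)$. As usual, we take the representative for which $t\mapsto u(\cdot,t)$ is weak-$*$ continuous. A triple $(u_-,u_+,\xi)$ with $u_-\neq u_+$ is an \emph{entropic discontinuity} if
\begin{equation}\label{RH}
f(u_+)-f(u_-)=\xi(u_+-u_-),\qquad q(u_+)-q(u_-)\leq\xi\big(\eta(u_+)-\eta(u_-)\big).
\end{equation}
The relative entropy, the relative entropy flux and the relative flux are
\begin{align*}
\eta(z|v)&=\eta(z)-\eta(v)-\nabla\eta(v)(z-v),\\
q(z;v)&=q(z)-q(v)-\nabla\eta(v)\big(f(z)-f(v)\big),\\
f(z|v)&=f(z)-f(v)-\nabla f(v)(z-v).
\end{align*}

We compare $u$ with a solution $\vb$ of the Riemann problem in standard form. This is a function of $x/t$ with constant states $\vb_1,\dots,\vb_{n+1}$, in which $\vb_i$ and $\vb_{i+1}$, when distinct, are joined by an $i$-shock of speed $\sigma_i$ or by an $i$-rarefaction. A rarefaction is a Lipschitz function of $x/t$ filling the sector $\lambda_i(\vb_i)\leq x/t\leq\lambda_i(\vb_{i+1})$. We suppose that the set $I$ of families in which $\vb$ has a shock is contained in $\{1,n\}$.

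Two conditions are needed when $\vb$ contains a rarefaction. The first is the sign condition
\begin{equation}\label{sign}
(\partial_xv)^T\,\nabla^2\eta(v)\,f(z|v)\geq0\quad\text{for every rarefaction wave $v$ and every state $z$.}
\end{equation}
The second keeps the shocks away from the rarefactions:
\begin{equation}\label{lax}
\lambda_1(\vb_1)\leq\lambda_2(\vb_2)\ \text{ if }1\in I,\qquad
\lambda_{n-1}(\vb_n)\leq\lambda_n(\vb_{n+1})\ \text{ if }n\in I.
\end{equation}
The strong form of Lax's E-condition assumed in \cite{Krupa} contains both of these as strict inequalities.

Next we describe the shifted solution. Let $w$ be $\vb$ with its shocks erased: if $1\in I$ we replace $\vb_1$ by $\vb_2$ on $\{x<\sigma_1t\}$, and if $n\in I$ we replace $\vb_{n+1}$ by $\vb_n$ on $\{x>\sigma_nt\}$. Thus $w$ consists of constant states and rarefactions. We say that $\Psi$ has \emph{Property} $(\mathcal D)$ if
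\begin{equation}\label{Psi}
\Psi(x,t)=
\begin{cases}
\vb_1&\text{if }x<h_1(t),\\
w(x,t)&\text{if }h_1(t)<x<h_n(t),\\
\vb_{n+1}&\text{if }h_n(t)<x,
\end{cases}
\end{equation}
where the functions $h_1\leq h_n$ are as follows.
\begin{itemize}
\item For $i\in I$, the \emph{shift} $h_i\colon[0,T)\to\R$ is Lipschitz and $h_i(0)=0$. We put $h_1\equiv-\infty$ if $1\notin I$, and $h_n\equiv+\infty$ if $n\notin I$.
\item If $\vb$ contains a rarefaction, then
\begin{equation}\label{confine}
h_1(t)<\lambda_2(\vb_2)\,t\quad\text{and}\quad\lambda_{n-1}(\vb_n)\,t<h_n(t)\qquad\text{for }t>0.
\end{equation}
\end{itemize}
This is the property of the same name in \cite{Krupa}, with its eight cases written as one formula.

We can now state the theorem. The hypotheses $(\Hy)$, $(\Hy)^*$ and the strong trace property are recalled in Section~\ref{sec:hyp}.

\begin{theorem}[Main theorem; {\cite[Theorem 1.1]{Krupa}}]\label{main}
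Let $\vb$ be a Riemann solution as above. Assume $(\Hy)$ if $1\in I$, and $(\Hy)^*$ if $n\in I$. If $\vb$ contains a rarefaction, assume \eqref{sign} and \eqref{lax}. Let $K\subset\V$ be a compact convex set containing the values of $\vb$. Then there are $\mu,r>0$, depending only on the system, $\vb$ and $K$, for which the following holds.

For every entropic solution $u$ with strong traces, such that $u$ and $u^0$ take values in $K$, there is a function $\Psi$ with Property $(\mathcal D)$ such that
\begin{equation}\label{stability}
\int_{-R}^{R}|u(x,t_0)-\Psi(x,t_0)|^2\,dx\leq\mu\int_{-R-rt_0}^{R+rt_0}|u^0(x)-\vb(x,0)|^2\,dx
\end{equation}
for all $t_0\in(0,T)$ and $R>0$. If $R>t_0\Lip[h_i]$ for each $i\in I$, then also
\begin{equation}\label{control}
\sum_{i\in I}\int_0^{t_0}|\dot h_i(t)-\sigma_i|^2\,dt\leq\mu\int_{-R-rt_0}^{R+rt_0}|u^0(x)-\vb(x,0)|^2\,dx.
\end{equation}
\end{theorem}

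\begin{remark}\hfill
\begin{itemize}
\item The statement covers Theorems 6.1 and 6.2 of \cite{Krupa} at once. We do not need strict hyperbolicity, the restriction $t_0<R$, or any lower bound on $R$ in \eqref{stability}.
\item As in \cite{Krupa}, the solution stays in a compact subset of $\V$, so vacuum is not considered, and the constants depend on that subset.
\end{itemize}
\end{remark}

The relative entropy method is due to Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna}. Chen, Frid and Li \cite{CFL} used it to prove the uniqueness of large Riemann solutions in gas dynamics. Stability up to a shift was proposed by Vasseur \cite{Vasseur08}. It was established by Leger \cite{Leger} for scalar equations and by Leger and Vasseur \cite{LV} for extremal shocks of systems. The estimate in \cite{LV} is not linear in the initial error, and it grows with time. Vasseur \cite{Vasseur13} and Kang and Vasseur \cite{KV} removed both defects by giving different weights to the two sides of the shock. This is the theory of $a$-contraction. Krupa \cite{KrupaCriteria} added a dissipation term controlling $|\dot h-\sigma|^2$, and then treated two shocks simultaneously in \cite{Krupa}. For later developments see \cite{CKV,GKV,Cheng,Faile}. The recent paper \cite{KrupaTrace} exhibits a $p$-system with a Riemann solution which is unique among entropic solutions with strong traces, but not among all bounded ones.

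The proof in \cite{Krupa} imports its central dissipation estimates from \cite{KV,KrupaCriteria}. The proof below uses only textbook analysis. Its closest relative is \cite{LV}, from which we take the idea of a shift that involves no weight and makes the relative entropy ahead of the shock strictly decrease. The new point is that the entropy which such a shift creates behind the shock is of \emph{second} order in the perturbation ahead of it, so that any small weight absorbs it.

Several other ingredients have precedents. Formula \eqref{gprime} is the differential form of identities of Lax \cite{Lax} and DiPerna \cite{DiPerna}, and it is also behind the study of maximal shocks in \cite{GKV,Faile}. A fixed shift speed between the shock speed and the characteristic speed appears in \cite{Vasseur13}. From \cite{KrupaCriteria,Krupa} come the ideas of letting the shift outrun all shocks when the solution is far from the reference state, and of ordering two shifts by ordering their velocities. Lemmas~\ref{lem:rel}, \ref{lem:RH} and~\ref{lem:flow} are standard, and we prove them for completeness.

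Section~\ref{sec:hyp} states the hypotheses, and Section~\ref{sec:overview} explains the argument. Section~\ref{sec:lemmas} contains the lemmas. The shifts are built in Section~\ref{sec:shift}, and Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

\section{Hypotheses on the system}\label{sec:hyp}

The hypotheses $(\Hy)$ concern a fixed 1-shock $(v_L,v_R,\sigma)$. In Theorem~\ref{main} this is $(\vb_1,\vb_2,\sigma_1)$.

\begin{itemize}
\item $(\Hy1)$: There is an open ball $B\subset\V$ centered at $v_L$, and for each $z\in B$ there are a curve $S_z\colon[0,s_z)\to\V$ and a speed $\sigma_z\colon[0,s_z)\to\R$, with $S_z(0)=z$ and
\[
f(S_z(s))-f(z)=\sigma_z(s)\big(S_z(s)-z\big).
\]
The map $z\mapsto s_z\in(0,\infty]$ is continuous, and $S_z(s)$ and $\sigma_z(s)$ are $C^1$ in $(z,s)$. Moreover,
\begin{itemize}
\item[(a)] $\frac{d}{ds}\sigma_z(s)<0$ and $\sigma_z(0)=\lambda_1(z)$;
\item[(b)] $\frac{d}{ds}\eta(z|S_z(s))>0$ for $s>0$.
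\end{itemize}
\item $(\Hy2)$: Every entropic discontinuity $(u_-,u_+,\xi)$ satisfies $\xi>\lambda_1(u_+)$.
\item $(\Hy3)$: If $(u_-,u_+,\xi)$ is an entropic discontinuity with $u_-\in B$ and $\xi\leq\lambda_1(u_-)$, then $u_+=S_{u_-}(s)$ and $\xi=\sigma_{u_-}(s)$ for some $s>0$.
\end{itemize}
That $(v_L,v_R,\sigma)$ is a 1-shock means that $v_R=S_{v_L}(s_0)$ and $\sigma=\sigma_{v_L}(s_0)$ for some $s_0>0$.

The reflection $x\mapsto-x$ replaces $(f,q)$ by $(-f,-q)$, and a discontinuity $(u_-,u_+,\xi)$ by $(u_+,u_-,-\xi)$. The hypotheses $(\Hy)^*$ on the $n$-shock $(\vb_n,\vb_{n+1},\sigma_n)$ say that $(\vb_{n+1},\vb_n,-\sigma_n)$ is a 1-shock satisfying $(\Hy)$ for the reflected system.

\begin{remark}
These are the hypotheses of \cite[Section 2]{Krupa}, without the requirements that $s$ be arc length, that $s_z$ be Lipschitz, and that the curves satisfy the non-wrapping condition $(\Hy1)$(c) there. We will not use those three.
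\end{remark}

\begin{definition}[\cite{LV}]\label{def:trace}
A bounded function $u$ has \emph{strong traces} if for each Lipschitz $h\colon[0,T)\to\R$ there are functions $u_-,u_+$ of $t$ such that, for all $t_0\in(0,T)$,
\[
\lim_{k\to\infty}\int_0^{t_0}\esssup_{0<y<1/k}|u(h(t)\pm y,t)-u_\pm(t)|\,dt=0.
\]
\end{definition}

The integrand is monotone in $k$. Therefore, for almost every $t$, the values $u_\pm(t)$ are the essential one-sided limits of $u(\cdot,t)$ at $h(t)$. This is the form in which we use the definition.

\section{Overview of the proof}\label{sec:overview}

The flux of relative entropy across a curve moving with speed $\xi$ is
\[
D(z,v,\xi):=q(z;v)-\xi\,\eta(z|v).
\]
Suppose that a 1-shock $(v_L,v_R,\sigma)$ is placed on a curve $h$, and that the region to its right is given the weight $a$. The weighted relative entropy is then dissipated along $h$ at the rate
\[
D(u_-,v_L,\dot h)-a\,D(u_+,v_R,\dot h),
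\]
and we want this to dominate $|\dot h-\sigma|^2$.

In \cite{KrupaCriteria,Krupa} the velocity of $h$ jumps across the boundary of the set $\{z:\eta(z|v_L)\leq a\,\eta(z|v_R)\}$. The whole rate has to be estimated on this set, which shrinks with $a$, and four cases arise according to the positions of $u_\pm$. We use instead the continuous velocity
\[
V(z)=\ell-M|z-v_L|,
\]
with $\ell$ slightly below $\lambda_1(v_L)$ and $M$ large, and we estimate the two fluxes separately:
\begin{equation}\label{two}
D(u_-,v_L,\dot h)\geq c|u_--v_L|^2,\qquad
D(u_+,v_R,\dot h)\leq C|u_--v_L|^2-c|\dot h-\sigma|^2.
\end{equation}
Any $a\leq c/C$ then works. The first inequality holds because $h$ moves to the left of all characteristics. For the second, we parametrize the shock curve by its speed, and the flux becomes a concave function of this parameter.

Since the velocities are ordered, the usual comparison principle for differential equations gives $h_1\leq h_n$. If the two shifts traveled together, they would follow an overcompressive 1-shock, and Lemma~\ref{lem:over} shows that there is none. Finally $\dot h_1\leq\ell<\lambda_1(\vb_1)$, so \eqref{lax} keeps $h_1$ out of the rarefactions, and likewise for $h_n$.

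\section{Technical lemmas}\label{sec:lemmas}

From now on $c$ and $C$ are positive constants which depend only on the system, $\vb$ and $K$, and which may change from line to line.

The function $D(\cdot,v,\xi)$ vanishes at $v$, and
\begin{equation}\label{gradD}
\nabla_zD(z,v,\xi)=\big(\nabla\eta(z)-\nabla\eta(v)\big)\big(\nabla f(z)-\xi\big).
\end{equation}
By this formula and Taylor's theorem, we may fix $r>0$ so that for $z,v\in K$ and all $i$,
\begin{equation}\label{basic}
c|z-v|^2\leq\eta(z|v)\leq C|z-v|^2,\qquad|q(z;v)|\leq r\,\eta(z|v),\qquad|\lambda_i(z)|\leq r.
\end{equation}
The Hessian of $D(\cdot,v,\xi)$ at $v$ is $\nabla^2\eta(v)(\nabla f(v)-\xi)$. It is positive definite when $\xi<\lambda_1(v)$, because $\nabla f(v)$ is self-adjoint for the inner product $\nabla^2\eta(v)$. Hence
\begin{equation}\label{local}
\text{if }\xi<\lambda_1(v),\text{ then }D(z,v,\xi)\geq0\text{ for all $z$ near $v$.}
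\end{equation}

\subsection{The shock curve parametrized by its speed}

Let $(v_L,v_R,\sigma)$ be a 1-shock satisfying $(\Hy1)$. By (a) and the inverse function theorem, $(z,s)\mapsto(z,\sigma_z(s))$ is a $C^1$ diffeomorphism from $\{z\in B,\ 0<s<s_z\}$ onto an open connected set $\Omega$. Define a $C^1$ map $W$ on $\Omega$ by
\[
W(z,\sigma_z(s)):=S_z(s).
\]
Then $W(v_L,\sigma)=v_R$. For fixed $z$, the speed $\xi$ ranges over an open interval with right endpoint $\lambda_1(z)$, and $W(z,\xi)\to z$ as $\xi\uparrow\lambda_1(z)$. The Rankine--Hugoniot relation reads $f(W)-\xi W=f(z)-\xi z$. Differentiating it in $\xi$ and in $z$ gives
\begin{align}
\big(\nabla f(W)-\xi\big)\,\partial_\xi W&=W-z,\label{dxi}\\
\big(\nabla f(W)-\xi\big)\,\partial_zW&=\nabla f(z)-\xi.\label{dz}
\end{align}
We draw one lemma from each identity.

\begin{lemma}[Flux behind a shock]\label{lem:concave}
There is $\delta_0>0$ such that $B_{\delta_0}(v_L)\subset B$ and
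\begin{equation}\label{concave}
D\big(W(z,\xi),v_R,\xi\big)\leq C|z-v_L|^2-c|\xi-\sigma|^2
\end{equation}
for all $(z,\xi)\in\Omega$ with $|z-v_L|\leq\delta_0$ and $|\xi|\leq r$. Moreover,
\begin{equation}\label{endpoint}
D\big(v_L,v_R,\lambda_1(v_L)\big)<0.
\end{equation}
\end{lemma}

\begin{proof}
Put $g_z(\xi)=D(W(z,\xi),v_R,\xi)$. By \eqref{gradD} and \eqref{dxi},
\begin{equation}\label{gprime}
g_z'(\xi)=\big(\nabla\eta(W)-\nabla\eta(v_R)\big)(W-z)-\eta(W|v_R)=\eta(z|W)-\eta(z|v_R),
\end{equation}
where the last step is the definition of the relative entropy. So $g_z''=\partial_\xi\,\eta(z|W)$ is continuous on $\Omega$, and it is negative by (a) and (b). Choose $\delta_0$ so that the compact set $\{|z-v_L|\leq\delta_0,\ |\xi-\sigma|\leq\delta_0\}$ lies in $\Omega$. On this set $g_z''\leq-c$.

For $(z,\xi)$ as in the statement, Taylor's formula gives
\[
g_z(\xi)=g_z(\sigma)+g_z'(\sigma)(\xi-\sigma)+(\xi-\sigma)^2\int_0^1(1-\tau)\,g_z''\big(\sigma+\tau(\xi-\sigma)\big)\,d\tau .
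\]
Here $g_z''<0$ for all $\tau$, and $g_z''\leq-c$ for $\tau\leq\delta_0/(r+|\sigma|)$. So the integral is at most $-c$. Since $|W(z,\sigma)-v_R|\leq C|z-v_L|$, formulas \eqref{gradD} and \eqref{gprime} give
\[
|g_z(\sigma)|\leq C|z-v_L|^2,\qquad|g_z'(\sigma)|\leq C|z-v_L|.
\]
Young's inequality now yields \eqref{concave}.

The strictly concave function $g_{v_L}$ vanishes at $\sigma$ together with its derivative. Its limit as $\xi\uparrow\lambda_1(v_L)$ is therefore negative, and this is \eqref{endpoint}.
\end{proof}

\begin{lemma}[A 1-shock is not overcompressive]\label{lem:over}
We have $\xi<\lambda_n(W(z,\xi))$ on $\Omega$.
\end{lemma}

\begin{proof}
The right side of \eqref{dz} is invertible, since $\xi<\lambda_1(z)$. So $\xi$ is never an eigenvalue of $\nabla f(W)$, and $\lambda_n(W)-\xi$ has a constant sign on the connected set $\Omega$. If $\lambda_1(z)<\lambda_n(z)$ for some $z\in B$, we see that this sign is positive by letting $\xi\uparrow\lambda_1(z)$.

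Otherwise $\nabla f=\lambda_1\,\mathrm{Id}$ on $B$. Given $j$, choose $i\neq j$; then $\partial_j\lambda_1=\partial_j\partial_if_i=\partial_i\partial_jf_i=0$. Thus $\lambda_1=\lambda_n$ is constant on $B$. For $\xi$ close to $\lambda_1(z)$ we have $W\in B$, so again $\lambda_n(W)-\xi=\lambda_1(z)-\xi>0$.
\end{proof}

\subsection{Two facts about entropic solutions}

In the rest of the paper, $u$ is a solution as in Theorem~\ref{main}.

\begin{lemma}[Relative entropy inequality \cite{Dafermos,DiPerna}]\label{lem:rel}
Let $v$ be a constant state or the function $w$. For every test function $\phi\geq0$,
\begin{equation}\label{rel}
\iint\big[\partial_t\phi\,\eta(u|v)+\partial_x\phi\,q(u;v)\big]\,dx\,dt+\int\phi(x,0)\,\eta\big(u^0|v(x,0)\big)\,dx\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The derivatives of $v$ are bounded by $C/t$ and vanish outside $\{|x|\leq Ct\}$. So $v$ and $p:=\nabla\eta(v)$ are locally in $W^{1,1}$ up to $t=0$. Since $u$ is bounded, \eqref{weak} extends by density to compactly supported test functions in $W^{1,1}$. Subtract \eqref{weak} with $\Phi=\phi p$ from \eqref{entropy}, and add the identity
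\[
\partial_t\big(pv-\eta(v)\big)+\partial_x\big(pf(v)-q(v)\big)=\partial_tp\;v+\partial_xp\;f(v),
\]
tested against $\phi$ and integrated by parts. We find that the left side of \eqref{rel} is at least
\[
\iint\phi\,\big[\partial_tp\,(u-v)+\partial_xp\,\big(f(u)-f(v)\big)\big]\,dx\,dt.
\]
Since $\partial_tv=-\nabla f(v)\partial_xv$ and $\nabla^2\eta\,\nabla f$ is symmetric, we have $\partial_tp=-\partial_xp\,\nabla f(v)$. The bracket therefore equals $(\partial_xv)^T\nabla^2\eta(v)f(u|v)$. This is zero where $v$ is constant, and nonnegative in the rarefactions by \eqref{sign}.
\end{proof}

\begin{lemma}[Jump conditions \cite{LV}]\label{lem:RH}
Along any Lipschitz curve $h$, the triple $(u_-,u_+,\dot h)$ satisfies \eqref{RH} for almost every $t$, possibly with $u_-=u_+$.
\end{lemma}

\begin{proof}
Take $\phi=\psi(t)\max\{0,1-|x-h(t)|/\eps\}$ in \eqref{entropy}, where $0\leq\psi\in C^1_c(0,T)$. As $\eps\to0$, the trace property gives
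\[
\int\psi\,\Big[\big(q(u_-)-\dot h\,\eta(u_-)\big)-\big(q(u_+)-\dot h\,\eta(u_+)\big)\Big]\,dt\geq0.
\]
This proves the inequality in \eqref{RH}. The same test function in each component of \eqref{weak} proves the equality.
\end{proof}

\section{Construction of the shift}\label{sec:shift}

We write $u^i_\pm$ for the traces of $u$ along $h_i$. The goal of this section is the following.

\begin{proposition}[Existence of the shifts]\label{prop}
There is $a\in(0,1]$, depending only on the system, $\vb$ and $K$, and there are functions $h_1,h_n$ as required in Property $(\mathcal D)$, such that for almost every $t$ we have $h_1(t)<h_n(t)$ and
\begin{align}
\E_1&:=D(u^1_-,\vb_1,\dot h_1)-a\,D(u^1_+,\vb_2,\dot h_1)\geq c|\dot h_1-\sigma_1|^2&&\text{if }1\in I,\label{E1}\\
\E_n&:=a\,D(u^n_-,\vb_n,\dot h_n)-D(u^n_+,\vb_{n+1},\dot h_n)\geq c|\dot h_n-\sigma_n|^2&&\text{if }n\in I.\label{En}
\end{align}
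\end{proposition}

We first choose the velocity, and then solve the differential equation.

\begin{lemma}[The velocity]\label{lem:velocity}
Let $(v_L,v_R,\sigma)$ be a 1-shock satisfying $(\Hy)$, with $v_L,v_R\in K$. There are $\ell<\lambda_1(v_L)$ and $M>0$ such that $V(z):=\ell-M|z-v_L|$ satisfies $V<\lambda_1$ on $K$ and has the following property. If $u_\pm\in K$, if $(u_-,u_+,\xi)$ satisfies \eqref{RH}, and if $\xi$ lies in the closed interval with endpoints $V(u_-)$ and $V(u_+)$, then
\begin{gather}
\xi\leq V(u_-),\qquad\xi<\lambda_n(u_+),\label{speed}\\
D(u_-,v_L,\xi)\geq c|u_--v_L|^2,\label{ahead}\\
D(u_+,v_R,\xi)\leq C|u_--v_L|^2-c|\xi-\sigma|^2.\label{behind}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{endpoint}, we can fix $\ell<\ell'<\lambda_1(v_L)$ with $D(v_L,v_R,\ell)<0$. By continuity and \eqref{local}, there is $\delta\in(0,\delta_0]$ such that
\[
\lambda_1(z)\geq\ell'\quad\text{and}\quad q(z;v_L)\geq\ell'\,\eta(z|v_L)\qquad\text{for }|z-v_L|<\delta.
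\]
By \eqref{basic}, the same two inequalities hold on all of $K$ with $-r$ in place of $\ell'$. Choose $M>0$ with $\ell'-M\delta\leq-r$. Then both hold on $K$ with $\ell'-M|z-v_L|=V(z)+(\ell'-\ell)$ in place of $\ell'$. In particular $V<\lambda_1$ on $K$, and
\[
D(z,v_L,\xi)\geq(\ell'-\ell)\,\eta(z|v_L)\qquad\text{for }z\in K,\ \xi\leq V(z).
\]
So \eqref{ahead} follows from \eqref{speed}. It remains to prove \eqref{speed} and \eqref{behind}.

\emph{Case 1: $u_-=u_+$.} Here $\xi=V(u_-)<\lambda_1(u_+)$, which gives \eqref{speed}. For small $c$, the continuous function
\[
z\mapsto D(z,v_R,V(z))+c|V(z)-\sigma|^2
\]
is negative at $v_L$. It is then negative near $v_L$ and bounded on $K$, so it is at most $C|z-v_L|^2$ on $K$. This is \eqref{behind}.

\emph{Case 2: $u_-\neq u_+$.} By $(\Hy2)$ we have $\xi>\lambda_1(u_+)>V(u_+)$. Since $\xi$ lies between $V(u_-)$ and $V(u_+)$, it follows that
\[
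-r<\xi\leq V(u_-)<\lambda_1(u_-)\leq r.
\]
As $V(z)<-r$ for $|z-v_L|\geq\delta$, we must have $|u_--v_L|<\delta$. By $(\Hy3)$, $(u_-,\xi)\in\Omega$ and $u_+=W(u_-,\xi)$. Lemma~\ref{lem:over} completes \eqref{speed}, and Lemma~\ref{lem:concave} gives \eqref{behind}.
\end{proof}

The next lemma produces a solution of $\dot h=V(u(h,t))$ in the sense of Filippov \cite{Filippov}. The approximation is the one used in \cite{LV,Krupa}.

\begin{lemma}[Filippov flows]\label{lem:flow}
Let $V\colon K\to\R$ be continuous. There is a Lipschitz function $h$ with $h(0)=0$ such that $\dot h$ lies between $V(u_-)$ and $V(u_+)$ for almost every $t$. For two velocities $V_1\leq V_n$, the corresponding functions can be chosen with $h_1\leq h_n$.
\end{lemma}

\begin{proof}
The field $b^k(x,t)=\int_0^1V(u(x+y/k,t))\,dy$ is bounded by $\max|V|$, measurable in $t$, and Lipschitz in $x$ with constant $2k\max|V|$. Let $h^k$ be the Carath\'eodory solution of $\dot h^k=b^k(h^k,t)$, $h^k(0)=0$. Along a subsequence, $h^k$ converges locally uniformly to a Lipschitz function $h$.

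Let $m_*(t)$ and $m^*(t)$ be the smaller and the larger of $V(u_\pm(t))$, the traces being taken along $h$. For almost every $t$, the number $\dot h^k(t)$ is the mean of $V(u(\cdot,t))$ over an interval which shrinks to $h(t)$. Its limit points therefore lie in $[m_*(t),m^*(t)]$. Fatou's lemma gives
\[
\int_{t_1}^{t_2}m_*\,dt\leq h(t_2)-h(t_1)\leq\int_{t_1}^{t_2}m^*\,dt\qquad\text{for }t_1<t_2,
\]
and so $m_*\leq\dot h\leq m^*$ almost everywhere.

If $V_1\leq V_n$, then $b_1^k\leq b_n^k$. The function $d=\max\{0,h_1^k-h_n^k\}$ satisfies $\dot d\leq2k\max|V_1|\,d$ and $d(0)=0$, so it vanishes. Pass to the limit along a common subsequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
If $1\in I$, let $V_1$ be the velocity which Lemma~\ref{lem:velocity} gives for $(\vb_1,\vb_2,\sigma_1)$. If $n\in I$, apply the lemma to the reflected shock and let $V_n$ be the negative of the resulting velocity. On $K$ we have
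\[
V_1<\lambda_1\leq\lambda_n<V_n,\qquad\max V_1<\lambda_1(\vb_1),\qquad\min V_n>\lambda_n(\vb_{n+1}).
\]
Let $h_1\leq h_n$ be given by Lemma~\ref{lem:flow}. Then \eqref{lax} implies \eqref{confine}.

By Lemma~\ref{lem:RH}, we may apply Lemma~\ref{lem:velocity} to $(u^1_-,u^1_+,\dot h_1)$ for almost every $t$. From \eqref{ahead} and \eqref{behind},
\[
\E_1\geq(c-aC)|u^1_--\vb_1|^2+ac\,|\dot h_1-\sigma_1|^2.
\]
The reflection exchanges the two traces and changes the signs of the speed and of $D$. So in the same way $\dot h_n\geq V_n(u^n_+)$ and
\[
\E_n\geq(c-aC)|u^n_+-\vb_{n+1}|^2+ac\,|\dot h_n-\sigma_n|^2.
\]
Taking $a=\min\{1,c/C\}$ proves \eqref{E1} and \eqref{En}.

Finally, let $I=\{1,n\}$. At almost every $t$ with $h_1(t)=h_n(t)$, the two curves have the same derivative and the same traces $u_\pm$. But at almost every such $t$, \eqref{speed} gives
\[
\dot h_1<\lambda_n(u_+)<V_n(u_+)\leq\dot h_n.
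\]
Hence the set $\{h_1=h_n\}$ has measure zero.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Take $a$, $h_1$ and $h_n$ from Proposition~\ref{prop}, and define $\Psi$ by \eqref{Psi}. It has Property $(\mathcal D)$, and $\Psi(\cdot,0)=\vb(\cdot,0)$. Let $\alpha(x,t)=a$ for $h_1(t)<x<h_n(t)$, and $\alpha=1$ elsewhere. For $\eps>0$ we use the cutoff
\[
\theta(y)=\min\big\{1,\max\{0,y/\eps\}\big\},\qquad-\infty\leq y\leq+\infty.
\]

\medskip
\noindent\underline{Step 1.} We show that for every test function $\phi\geq0$,
\begin{multline}\label{contraction}
\iint\alpha\,\big[\partial_t\phi\,\eta(u|\Psi)+\partial_x\phi\,q(u;\Psi)\big]\,dx\,dt+\int\alpha(x,0)\,\phi(x,0)\,\eta\big(u^0|\vb(x,0)\big)\,dx\\
\geq c\sum_{i\in I}\int_0^T\phi(h_i(t),t)\,|\dot h_i-\sigma_i|^2\,dt.
\end{multline}

First note that, for $t>0$, the function $w(\cdot,t)$ equals $\vb_2$ near $h_1(t)$ if $1\in I$, and equals $\vb_n$ near $h_n(t)$ if $n\in I$. Indeed, without rarefactions $w$ is constant. If there are rarefactions and $1\in I$, the leftmost one starts at a speed $\lambda_j(\vb_2)\geq\lambda_2(\vb_2)$, and \eqref{confine} applies. The $n$-shock is symmetric.

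Apply Lemma~\ref{lem:rel} with $v=\vb_1$, $v=w$ and $v=\vb_{n+1}$, using respectively the test functions
\[
\phi\,\theta(h_1-x),\qquad a\,\phi\,\theta(x-h_1)\,\theta(h_n-x),\qquad\phi\,\theta(x-h_n).
\]
Add the three inequalities and let $\eps\to0$. The terms in which $\theta$ is not differentiated converge to the left side of \eqref{contraction}.

For fixed $t$, each remaining term is an average over a layer of width $\eps$ next to a shift, so it is bounded uniformly in $\eps$ and $t$. For almost every $t$ the traces exist and $h_1(t)<h_n(t)$, so the layers are disjoint for small $\eps$. The two layers at $h_1$ then contribute, in the limit,
\[
\phi(h_1,t)\big[-D(u^1_-,\vb_1,\dot h_1)+a\,D(u^1_+,\vb_2,\dot h_1)\big]=-\phi(h_1,t)\,\E_1.
\]
Likewise the two layers at $h_n$ contribute $-\phi(h_n,t)\,\E_n$. Dominated convergence, \eqref{E1} and \eqref{En} give \eqref{contraction}.

\medskip
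\noindent\underline{Step 2.} Fix $t_0\in(0,T)$, $R>0$ and $\eps<t_0$. In \eqref{contraction} take
\[
\phi(x,t)=\theta(t_0-t)\;\theta\big(R+\eps+r(t_0-t)-|x|\big).
\]
The derivatives of the second factor contribute a nonpositive multiple of $r\,\eta(u|\Psi)+\sgn(x)\,q(u;\Psi)$, and this quantity is nonnegative by \eqref{basic}. The second factor equals $1$ for $|x|\leq R$ and $t\leq t_0$. Using $a\leq\alpha\leq1$ and \eqref{basic}, we obtain
\begin{multline*}
\frac1\eps\int_{t_0-\eps}^{t_0}\int_{-R}^R|u-\Psi|^2\,dx\,dt+\sum_{i\in I}\int_0^{t_0-\eps}\mathbf 1_{\{|h_i(t)|\leq R\}}\,|\dot h_i-\sigma_i|^2\,dt\\
\leq\mu\int_{|x|\leq R+rt_0+\eps}|u^0(x)-\vb(x,0)|^2\,dx,
\end{multline*}
where $\mu$ depends only on the system, $\vb$ and $K$.

The map $t\mapsto u(\cdot,t)-\Psi(\cdot,t)$ is weakly continuous in $L^2(-R,R)$, so its norm is lower semicontinuous. Letting $\eps\to0$ proves \eqref{stability} at every $t_0$. If $R>t_0\Lip[h_i]$, then $|h_i|\leq R$ on $[0,t_0]$, and the same limit proves \eqref{control}. \qed

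\end{document}
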